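\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pr}[2]{#1{\upharpoonright}#2}
\newcommand{\End}{\mathtt{end}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\roles}{\operatorname{roles}}
\newcommand{\nsr}{\operatorname{nsr}}
\newcommand{\FP}[1]{\mathtt{FP}_{\mathtt{#1}}}
\newcommand{\kr}{^{\mathsf r}}
\newcommand{\ku}{^{\mathsf u}}
\newcommand{\kw}{^{\mathsf w}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\Rem}{\mathit{rem}}
\newcommand{\bal}{\mathit{bal}}
\newcommand{\ev}[1]{\mathsf{#1}}
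\newcommand{\rn}[1]{\textup{(\textsf{#1})}}
\newcommand{\qu}[3]{s_{#1\to #2}{:}#3}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\step}{\longmapsto}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\tri}{\triangleright}
\newcommand{\Nat}{\mathbb N}

\title{Progress for Fault-Tolerant Multiparty Session Types\\
by Counting Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fault-tolerant multiparty session types, due to Peters, Nestmann, and Wagner,
describe protocols in which messages may be lost and participants may crash.
Their main result is that well-typed systems enjoy subject reduction and
progress.

We give a short proof of this result. We read a path of the global type off
the histories of the senders, and compare two counters at the first unfinished
interaction on that path. The argument covers recursion, merging, broadcast,
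delegation, and interleaved sessions, and needs no runtime forms of global
types. As printed, the result is false. We prove it under amended hypotheses
and justify the amendments by counterexamples.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multiparty session types (MPST) specify a protocol by a \emph{global type} and
check each participant against a \emph{projection} of it \cite{HYC16}.
Peters, Nestmann, and Wagner \cite{PNW23} carried this method over to systems
with faults. Their calculus has three kinds of interaction. \emph{Strongly
reliable} interactions never fail. In \emph{unreliable} communication the
message may be lost, and the receiver may skip it and use a default value. In
\emph{weakly reliable} branching a label is broadcast without loss, and the
receivers take a default branch if the sender crashes first. Predicates called
\emph{failure patterns} say when a fault or a skip may occur.

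The main theorem of \cite{PNW23}, Progress/Session Fidelity, rests on subject
reduction. It concerns a well-typed, coherent system that has no cyclic
dependencies between sessions and contains all partners for its session
initialisations. It claims that (1) the system can take a step unless it has
no action prefixes left, and (2) without recursion it can reach a state with
no action prefixes.

The difficulty is that the participants drift apart. They may be in different
rounds of a loop, a stale message may block a queue, and a message of one
round may be consumed in another. Our proof does not track any of this while
the system runs. It records what each role has done and uses two observations.
\begin{itemize}
\item The records fit a common path of the global type. To find it, follow the
sender's record at each choice, and take the default branch when that record
is exhausted.
\item At the first unfinished interaction on this path, compare the number of
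messages that have left the queue with the number of inputs that the receiver
has passed. A mismatch exhibits a loss without a skip or a skip without a
loss, and so identifies the step that is due.
\end{itemize}

We do not prove the theorems of \cite{PNW23} verbatim, because both subject
reduction and progress are false as printed (Section~\ref{sec:counter}). We
keep every operator of the calculus and both conclusions, and make the
following amendments.
\begin{description}
\item[(A1)] Coherence remembers the past. A default branch can be taken by a
skip only after a crash, and the failure patterns must honour earlier losses
and skips.
\item[(A2)] A process may crash only if its \emph{types}, and not just its
code, contain no strongly reliable action.
\item[(A3)] A loop is projected to $\End$ only if it is closed, the operands
of a parallel global type are closed, and a recursive call has the same
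session environment as its binder.
\item[(A4)] For claim (2), the hypotheses must also hold for the derivatives
of the system.
\end{description}
The original proof already relies on (A1), (A2), and (A4). We also fix two
points of bookkeeping: queues and crashed processes never occur under a guard,
and a delegated actor keeps its type while it is in a queue. Finally,
\cite{PNW23} defines cyclic dependencies by an adaptation of the interaction
type system of \cite{BCD08}, which it does not spell out and uses only to pick
a session that no other session blocks. We define these dependencies directly
and use them for the same purpose.

\subsection{Related Work}

The closest work is \cite{PNW23}, from which we take the calculus, the failure
patterns, and the idea of treating a minimal pending action first. There,
progress is shown by a case for each form of prefix and of queue head. That
the partner of a minimal action is available is attributed to coherence and
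minimality; our Lemmata~\ref{lem:path}--\ref{lem:count} prove this step.
Bartl, Linne, and Peters \cite{BLP25} extend the system by loops with global
escapes, which we do not consider. For a different model of crashes, Barwell
et al.\ \cite{BHYZ25} add runtime constructs to global types and relate the
reductions of global types to those of configurations. We need neither.

The idea that the local views of an execution agree on one path of the global
type is due to earlier work on reliable channels, by Majumdar et al.\
\cite{MMSZ21} and Li et al.\ \cite{LSWZ23}. They handle more general
projections, at the price of a harder argument. Here every input names a
single sender, so the path can be chosen greedily. What we add is that this
choice survives crashes and losses, and the counting argument. The bounded
distance to a role in Lemma~\ref{lem:proj} is a familiar property of global
types; see, e.g., \cite{BD23}.

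The closedness condition for loops in (A3) appears in van Glabbeek, H\"ofner,
and Horne \cite{GHH21}, and the one for parallel types in Gheri and Yoshida
\cite{GY23}. Flaws in other soundness results for MPST are reported in
\cite{SY19,TBC25,MY26}; the last of these also gives general criteria for a
projection to be sound. Our proofs use no result of any of these papers.

\subsection{Summary}

Section~\ref{sec:syntax} presents types, processes, and projection.
Section~\ref{sec:logs} gives the semantics and proves the path and counting
lemmata. In Section~\ref{sec:typing} we derive subject reduction and progress.
Section~\ref{sec:counter} contains the counterexamples.

\section{Types and Processes}\label{sec:syntax}

We use value names $x$, shared channels $a$, session channels $s$, roles
$p,q,r$, sets of roles $R$, sorts $S$, expressions $e$, and values $v$.
Evaluation of well-sorted expressions is total and preserves sorts. A label
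$l$ may carry runtime data such as a timestamp. Only its static part $\hat l$
appears in types.

The five kinds of interaction of \cite{PNW23} differ in what they transmit. We
therefore write a single output and a single input prefix, parameterised by
the following table.
\[
\begin{array}{l|l|l|l}
\text{kind} & \text{message } m & \text{pattern } \xi & \text{type } \tau\\
\hline
\text{strong value} & \an{e}\kr & (x)\kr & \an{S}\kr\\
\text{unreliable value} & l\an{e}\ku & l\an{v}(x)\ku & \hat l\an{S}\ku\\
\text{strong label} & l\kr & l\kr & \hat l\kr\\
\text{weak label} & l\kw & l\kw & \hat l\kw\\
\text{delegation (strong)} & s[r] & (s[r]) & \an{r{:}T}
\end{array}
\]
Names in round brackets are bound, and $v$ is the default value. Strong and
weak messages are called \emph{lossless}. Unlike \cite{PNW23}, we do not
record the name of a delegated channel in its type. Global types, local types,
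and processes are given by
\begin{align*}
G ::={}& p\to R{:}\{\tau_i.G_i\}_{i\in I} \;\mid\; G\parallel G
  \;\mid\; \mu t.G \;\mid\; t \;\mid\; \End\\
T ::={}& R!\{\tau_i.T_i\}_{i\in I} \;\mid\; p?\{\tau_i.T_i\}_{i\in I}
  \;\mid\; \mu t.T \;\mid\; t \;\mid\; \End\\
P ::={}& \bar a[n](s).P \;\mid\; a[p](s).P \;\mid\; s[p,R]!m.P
  \;\mid\; s[q,p]?\{\xi_i.P_i\}_{i\in I} \;\mid\; \ite{e}{P}{P}\\
 & \mid\; (P\,|\,P) \;\mid\; \mu X.P \;\mid\; X \;\mid\; \nil
  \;\mid\; (\nu x)P \;\mid\; (\nu s)P \;\mid\; \bot \;\mid\; \qu{p}{q}{\vec m}
\end{align*}
In every choice, $I$ is finite and non-empty and all entries have the same
kind. Only the two label kinds allow $|I|>1$, and then the static labels are
distinct. We require $p\notin R$, and $R$ is a singleton unless the kind is
weak. Weak interactions and weak inputs have a \emph{default} branch $d\in I$.
We drop the braces around singletons.

Recursion is guarded, and the types carried by delegations are closed. The
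operands of $\parallel$ are closed and have disjoint sets of roles, where
$\roles(G)$ collects the senders and receivers in $G$. The first four process
forms are \emph{prefixes}: request, acceptance, output, and input. The crashed
process $\bot$, the queues $\qu{p}{q}{\vec m}$, and $(\nu s)$ are runtime
constructs, which occur only below parallel compositions and restrictions. An
\emph{actor} is a pair $s[r]$. We write $\nsr(T)$ if $T$ contains no strong
message type.

\subsection{Projection}

The projection $\pr{G}{r}$ is the partial function with $\pr{t}{r}=t$,
$\pr{\End}{r}=\End$, and
\begin{align*}
\pr{(p\to R{:}\{\tau_i.G_i\}_{i\in I})}{r} &=
\begin{cases}
R!\{\tau_i.\pr{G_i}{r}\}_{i\in I} & \text{if } r=p\\
p?\{\tau_i.\pr{G_i}{r}\}_{i\in I} & \text{if } r\in R
   \text{ (with the same default)}\\
\bigsqcup_{i\in I}\pr{G_i}{r} & \text{otherwise}
\end{cases}\\
\pr{(G_1\parallel G_2)}{r} &= \pr{G_i}{r}
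   \qquad\text{if } r\notin\roles(G_{3-i})\\
\pr{(\mu t.G)}{r} &=
\begin{cases}
\pr{G}{r} & \text{if $t$ is not free in $G$}\\
\mu t.(\pr{G}{r}) & \text{else if } r\in\roles(G)\\
\End & \text{else if $\mu t.G$ is closed.}
\end{cases}
\end{align*}
The merge satisfies $T\sqcup T=T$. Two label inputs with the same sender,
kind, and default are merged by uniting their branches and merging the
continuations of common labels. No other merge is defined. A global type is
\emph{projectable} if its projections onto all its roles are defined.

We identify a closed local type with the tree obtained by unfolding it. Its
edges carry \emph{actions} $R!\tau$ and $p?\tau$. A \emph{trace} of $T$ is a
word $h$ of actions that can be read from the root, and $T/h$ is the subtree
reached. We write $T\succeq T'$ if $T'$ arises from $T$ by deleting
non-default branches of label inputs anywhere in the tree, leaving at least
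one branch in each. This is a preorder, and every trace $h$ of $T'$ is a trace
of $T$ with $T/h\succeq T'/h$. We write $\pre$ for the prefix order on words,
and call two words \emph{comparable} if one is a prefix of the other.

A \emph{path} from a closed global type is a finite sequence of steps of three
forms: from $\mu t.G$ to its unfolding, from $G_1\parallel G_2$ to one
operand, and from $p\to R{:}\{\tau_i.G_i\}_{i\in I}$ to some $G_k$. The last
form is the \emph{interaction} $(p,R,\tau_k)$, with \emph{participants}
$\{p\}\cup R$. For a path $\pi$, the word $\pr{\pi}{r}$ lists $R!\tau$ for
each interaction $(r,R,\tau)$, and $p?\tau$ for each $(p,R,\tau)$ with
$r\in R$. The path \emph{keeps} $r$ if it never discards an operand that
contains $r$.

\begin{lem}[Projection]\label{lem:proj}
Let $G$ be closed and projectable, let $\pi$ lead from $G$ to $G'$, and let
$r$ be a role.
\begin{enumerate}
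\item $\pr{\pi}{r}$ is a trace of $\pr{G}{r}$. If $\pi$ keeps $r$, then
$(\pr{G}{r})/(\pr{\pi}{r})\succeq\pr{G'}{r}$.
\item If $r\notin\roles(G')$, then $\pr{G'}{r}=\End$.
\item If $r\in\roles(G')$, then $\pi$ keeps $r$, and the paths from $G'$ that
keep $r$ and contain no interaction of $r$ have bounded length.
\end{enumerate}
\end{lem}

\begin{proof}
Structural induction gives four facts.
\begin{itemize}
\item[(a)] If $H$ is closed and $r\notin\roles(H)$, then $\pr{H}{r}=\End$.
This is item~2.
\item[(b)] If $\pr{H}{r}$ is defined, then it is $\End$ or a variable exactly
if $r\notin\roles(H)$. Here we use that $\End$ and variables merge only with
themselves.
\item[(c)] A defined merge commutes with substitution, and for closed types
$T\sqcup T'\succeq T$ and $T\sqcup T'\succeq T'$.
\item[(d)] $\pr{(H\{H'/t\})}{r}=(\pr{H}{r})\{\pr{H'}{r}/t\}$ if $H'$ is closed
and the right side is defined. Here we use (c), and that the same clause of
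projection applies before and after the substitution. It does, because the
clause for $\parallel$ and the third clause for $\mu$ concern closed types.
\end{itemize}
Unfolding preserves the projection. This is immediate for the first clause for
$\mu$, and follows from (d) for the second and from (a) for the third. A step
to an operand also preserves the projection if it keeps $r$. An interaction of
$r$ performs the corresponding action of the projection. Any other interaction
passes from a merge to one of its arguments. With (c), item~1 follows by
induction on $\pi$ as long as $r$ is kept. No step adds roles, so a discarded
role never occurs again. This completes item~1 and gives the first part of
item~3.

By (b), if $r$ occurs in a type whose first interaction does not involve $r$,
then $r$ occurs in every branch. Hence a descent through the syntax tree of
$G'$ that keeps $r$ meets an interaction of $r$ before it meets a leaf.
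Unfolding only replaces leaves, so the height of $G'$ is the required bound.
\end{proof}

\section{A Semantics with Logs}\label{sec:logs}

Structural congruence $\equiv$ is generated by alpha conversion, the
commutative monoid laws for $|$ and $\nil$, the laws $\mu X.\nil\equiv\nil$
and $(\nu x)\nil\equiv\nil$, exchange of restrictions, and scope extrusion.
Reduction is generated by the axioms below and closed under $|$, restriction,
and $\equiv$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\rn{Init} & \bar a[n](s).P_n \,|\, \prod_{p<n}a[p](s).P_p \step
  (\nu s)\big(\prod_{p\le n}P_p \,|\, \prod_{p\ne q}\qu{p}{q}{\varepsilon}\big)\\
\rn{Send} & s[p,R]!m.P \,|\, \prod_{q\in R}\qu{p}{q}{\vec m_q} \step
  P \,|\, \prod_{q\in R}\qu{p}{q}{\vec m_q\cdot\mathrm{eval}(m)}\\
\rn{Get} & s[q,p]?\{\xi_i.P_i\}_{i\in I} \,|\, \qu{p}{q}{m\cdot\vec m} \step
  P_j\{m/\xi_j\} \,|\, \qu{p}{q}{\vec m}\quad\text{if $m$ matches $\xi_j$}\\
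\rn{USkip} & s[q,p]?\,l\an{v}(x)\ku.P \step P\{v/x\}
  \quad\text{if }\FP{uskip}(s,q,p,l)\\
\rn{WSkip} & s[q,p]?\{l_i\kw.P_i\}_{i\in I} \step P_d
  \quad\text{if }\FP{wskip}(s,q,p)\\
\rn{ML} & \qu{p}{q}{l\an{v}\ku\cdot\vec m} \step \qu{p}{q}{\vec m}
  \quad\text{if }\FP{ml}(s,p,q,l)\\
\rn{Crash} & P\step\bot \quad\text{if }\FP{crash}(P)\\
\rn{If} & \ite{e}{P_{\mathtt{true}}}{P_{\mathtt{false}}} \step
  P_{\mathrm{eval}(e)}\\
\rn{Rec} & \mu X.P\step P\{\mu X.P/X\}
\end{array}
\]
A message \emph{matches} a pattern of the same kind with the same static
label, if there is a label. The substitution $\{m/\xi\}$ instantiates what
$\xi$ binds. For an unreliable message, \rn{Get} also requires the pattern
$\FP{uget}$. Failure patterns may depend on the past of the run and on time.
As in \cite{PNW23}, a step whose pattern holds \emph{eventually} counts as
possible, since the system may wait for it.

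Every process has the idle step $P\equiv P\,|\,\mu X.\nil\step P$, so claim
(1) of the introduction is vacuous if taken literally. We call a step
\emph{proper} if it is neither a crash nor the unfolding of a term congruent
to $\nil$, and prove progress for proper steps.

\subsection{Logs}

For the rest of this section, fix a closed projectable $G$. A session of type
$G$ has a current type $T_r$ for each role, a word $M_{pq}$ of message types
for each pair of distinct roles, and a set of crashed roles. Initially
$T_r=\pr{G}{r}$, all $M_{pq}$ are empty, and no role has crashed. A role
\emph{performs} an action $\alpha$ by replacing $T_r$ with $T_r/\alpha$. It
can do so only if $T_r$ has this action and $r$ has not crashed.

\begin{defi}[Log]
A \emph{log} of $G$ is a finite sequence of the following events that can be
executed from the initial state.
\begin{description}
\item[$\ev{snd}(p,R,\tau)$:] $p$ performs $R!\tau$, and $\tau$ is appended to
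$M_{pq}$ for all $q\in R$.
\item[$\ev{rcv}(p,q,\tau)$:] $q$ performs $p?\tau$, and the head of $M_{pq}$,
which must be $\tau$, is removed.
\item[$\ev{skip}(p,q,\tau)$:] $q$ performs $p?\tau$. Either $\tau$ is
unreliable, or $\tau$ is the default of $T_q$, $p$ has crashed, and $M_{pq}$
is empty. The latter is a \emph{weak skip}.
\item[$\ev{loss}(p,q,\tau)$:] the head $\tau$ of $M_{pq}$, which must be
unreliable, is removed.
\item[$\ev{crash}(r)$:] $r$ becomes crashed. This requires $\nsr(T_r)$.
\end{description}
\end{defi}

These are the reductions of session environments in \cite{PNW23}, except that
crashes are recorded and weak skips keep their side condition.

Fix a log, and let $T_r$ and $M_{pq}$ refer to its final state. The
\emph{history} $h_r$ is the word of actions that $r$ has performed, so
$T_r=(\pr{G}{r})/h_r$. A role is \emph{active} if it has not crashed and
$T_r\neq\End$. For the channel from $p$ to $q$, let $\Out_{pq}$ list the types
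sent, $\Rem_{pq}$ those removed (received or lost), and $\In_{pq}$ those that
$q$ has passed (received or skipped). The \emph{balance} $\bal_{pq}(\tau)$ is
the number of losses minus the number of skips of $\tau$ on this channel. Let
$|w|_\tau$ count the occurrences of $\tau$ in $w$, and let $\lo{w}$ be $w$
without its unreliable letters. Omitting the indices, we have
\begin{align}
\Out &= \Rem\cdot M, \label{eq:out}\\
|\Rem|_\tau-|\In|_\tau &= \bal(\tau), \label{eq:bal}\\
\lo{\In} &= \lo{\Rem}\cdot z,\quad\text{where $z$ lists the weak skips, and }
  z=\varepsilon \text{ or } M=\varepsilon. \label{eq:fifo}
\end{align}
The first two hold by definition. The third holds because only unreliable
messages are lost, and because a channel stays empty for ever after a weak
skip. By \eqref{eq:out} and \eqref{eq:fifo},
\begin{equation}\label{eq:nth}
\parbox{0.82\textwidth}{the $j$-th letter of $\lo{\In}$ equals the $j$-th
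letter of $\lo{\Out}$ if the latter exists, and stems from a weak skip
otherwise.}
\end{equation}

\subsection{Paths and Balances}

Property \eqref{eq:nth} is all we need to align the histories.

\begin{lem}[Common Path]\label{lem:path}
For every role $q$ there is a path $\pi$ from $G$ such that $\pr{\pi}{r}$ is
comparable with $h_r$ for all $r$, and $h_q\pre\pr{\pi}{q}$. This prefix is
proper unless $T_q=\End$.
\end{lem}

\begin{proof}
We extend the empty path step by step, keeping $q$ and preserving
comparability. Let $G'$ be the type reached. We stop if $\pr{\pi}{q}$ is
longer than $h_q$ or if $q\notin\roles(G')$. Otherwise we unfold $G'$ if it is
a recursion, and take the operand containing $q$ if it is a parallel type.

Let $G'=p\to R{:}\{\tau_i.G_i\}_{i\in I}$. Call $r$ \emph{ahead} if
$\pr{\pi}{r}$ is a proper prefix of $h_r$. Only a participant $r$ that is
ahead can lose comparability. By Lemma~\ref{lem:proj}, its next action in
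$h_r$ is a first action of a type $\succeq\pr{G'}{r}$. So if $p$ is ahead, its
next action is some $R!\tau_k$, and we take branch $k$. If $p$ is not ahead,
let $k$ be the default branch if there is one, and any branch otherwise.

Let $r\in R$ be ahead, with next action $p?\tau$. We show $\tau=\tau_k$. The
two types have the same kind. If they are unreliable, there is only one
branch. Otherwise, let $\pi$ contain $j-1$ lossless messages from $p$ to $r$,
so that $\tau$ is the $j$-th letter of $\lo{\In_{pr}}$. If $p$ is ahead, then
$\tau_k$ is the $j$-th letter of $\lo{\Out_{pr}}$, and \eqref{eq:nth} gives
$\tau=\tau_k$. If $p$ is not ahead, then $\lo{\Out_{pr}}$ has fewer than $j$
letters. By \eqref{eq:nth}, $\tau$ stems from a weak skip. Hence it is the
default, which is $\tau_k$.

By Lemma~\ref{lem:proj}(3), the construction stops. If $\pr{\pi}{q}$ is then
longer than $h_q$, we are done. If not, $\pr{\pi}{q}\pre h_q$, and
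$(\pr{G}{q})/(\pr{\pi}{q})=\End$ by Lemma~\ref{lem:proj}(1,2). Hence
$h_q=\pr{\pi}{q}$ and $T_q=\End$.
\end{proof}

The path of a sender shows that its lossless messages are expected.

\begin{lem}[Error-Freedom]\label{lem:safe}
$T_q$ has a trace whose lossless inputs from $p$ begin with $\lo{M_{pq}}$.
\end{lem}

\begin{proof}
Assume $\lo{M_{pq}}\neq\varepsilon$. Take the path $\pi$ of
Lemma~\ref{lem:path} for $p$, and let $w$ list the types it transmits from $p$
to $q$. Then $\Out\pre w$. By \eqref{eq:out} and \eqref{eq:fifo},
$\lo{\In}\cdot\lo{M}=\lo{\Out}\pre\lo{w}$. So $\pr{\pi}{q}$ is not a prefix of
$h_q$, and therefore $\pr{\pi}{q}=h_q\cdot h$ for some $h$. By
Lemma~\ref{lem:proj}(1), $h$ is a trace of $T_q$, and it has the required
inputs.
\end{proof}

The path of an active role shows which step is due.

\begin{lem}[Counting]\label{lem:count}
If some role is active, then there is an active role $q$ such that either
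$T_q$ is an output, or $T_q$ has an action $p?\tau$ and one of the following
holds:
\begin{enumerate}
\item $\tau$ is unreliable and $\bal_{pq}(\tau)>0$;
\item the head of $M_{pq}$ is $\tau$;
\item the head of $M_{pq}$ is an unreliable $\tau'$ with
$\bal_{pq}(\tau')<0$;
\item $M_{pq}$ is empty, $p$ has crashed, and $\tau$ is not strong.
\end{enumerate}
\end{lem}

\begin{proof}
Take the path $\pi$ of Lemma~\ref{lem:path} for an active role. An interaction
on $\pi$ is \emph{pending} for a participant $r$ if its letter in
$\pr{\pi}{r}$ lies beyond $h_r$. Let $(p,R,\tau)$ be the first interaction
that is pending for a role that has not crashed, and let $\pi_0$ be the part
of $\pi$ before it. Every such role $r$ has $h_r=\pr{\pi_0}{r}$. By
Lemma~\ref{lem:proj}(1), $T_r$ has the corresponding action, so $r$ is active.
If $p$ is such a role, then $T_p$ is an output and we are done.

Otherwise, let $q\in R$ be such a role. Then $\In=\In_{pq}$ lists the types
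that $\pi_0$ transmits from $p$ to $q$. Since $h_p$ is comparable with
$\pr{\pi}{p}$, the word $\Out=\Rem\cdot M$ is comparable with $\In\cdot\tau$.
\begin{description}
\item[Case $|\Rem|>|\In|$.] Then $\In\cdot\tau\pre\Rem$, so $\bal(\tau)>0$ by
\eqref{eq:bal}. Only unreliable messages are lost, which gives~1.
\item[Case $|\Rem|\le|\In|$ and $M$ has head $\tau'$.] Then
$\Rem\cdot\tau'\pre\In\cdot\tau$. Equality gives~2. Otherwise
$\Rem\cdot\tau'\pre\In$, so $\bal(\tau')<0$ by \eqref{eq:bal}. By
\eqref{eq:fifo} there was no weak skip, so $\tau'$ is unreliable, which
gives~3.
\item[Case $|\Rem|\le|\In|$ and $M$ is empty.] Then $|\Out|\le|\In|$, so the
interaction is pending for $p$. Hence $p$ has crashed and $\nsr(T_p)$ holds.
Since $R!\tau$ occurs on a trace of $T_p$, the type $\tau$ is not strong,
which gives~4.\qedhere
\end{description}
\end{proof}

\section{Typing Processes against Logs}\label{sec:typing}

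An environment $\Gamma$ assigns sorts to value names and static labels, global
types to shared channels, and session environments to process variables. Its
global types are closed and projectable, with roles $1,\dots,n$ for some $n$.
A session environment $\Delta$ assigns closed local types to finitely many
actors, where entries $s[r]{:}\End$ are dropped. The composition
$\Delta\cdot\Delta'$ requires disjoint domains.

A message or pattern \emph{has type} $\tau$ if it stands in the same row of
the table in Section~\ref{sec:syntax}, its expression or default value has
sort $S$, and, in the unreliable row, $\hat l{:}S\in\Gamma$. For this type,
$\Delta_m$ and $\Delta_\xi$ are $s[r]{:}T$ in the delegation row and empty
otherwise. Likewise, $\Gamma_\xi$ is $x{:}S$ in the two value rows and empty
otherwise. In the following rules, bound names are fresh.
\begin{gather*}
\rn{Req}\,\frac{a{:}G\in\Gamma\quad n=|\roles(G)|\quad
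  \Gamma\vdash P\tri\Delta\cdot s[n]{:}\pr{G}{n}}
  {\Gamma\vdash\bar a[n](s).P\tri\Delta}\\[4pt]
\rn{Acc}\,\frac{a{:}G\in\Gamma\quad 0<p<|\roles(G)|\quad
  \Gamma\vdash P\tri\Delta\cdot s[p]{:}\pr{G}{p}}
  {\Gamma\vdash a[p](s).P\tri\Delta}\\[4pt]
\rn{Out}\,\frac{m\text{ has type }\tau\quad T/(R!\tau)=T'\quad
  \Gamma\vdash P\tri\Delta\cdot s[p]{:}T'}
  {\Gamma\vdash s[p,R]!m.P\tri\Delta\cdot\Delta_m\cdot s[p]{:}T}\\[4pt]
\rn{In}\,\frac{\forall j\in J.\ \exists i\in I.\quad
  \xi_i\text{ has type }\tau_j\ \wedge\
  \Gamma\cdot\Gamma_{\xi_i}\vdash P_i\tri
  \Delta\cdot\Delta_{\xi_i}\cdot s[q]{:}T_j}
  {\Gamma\vdash s[q,p]?\{\xi_i.P_i\}_{i\in I}\tri
  \Delta\cdot s[q]{:}p?\{\tau_j.T_j\}_{j\in J}}\\[4pt]
\rn{Cond}\,\frac{e\text{ has sort }\mathbb B\quad\Gamma\vdash P\tri\Delta\quad
  \Gamma\vdash Q\tri\Delta}{\Gamma\vdash\ite{e}{P}{Q}\tri\Delta}\qquad
\rn{Par}\,\frac{\Gamma\vdash P\tri\Delta\quad\Gamma\vdash Q\tri\Delta'}
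  {\Gamma\vdash P\,|\,Q\tri\Delta\cdot\Delta'}\\[4pt]
\rn{Res}\,\frac{\Gamma\cdot x{:}S\vdash P\tri\Delta}
  {\Gamma\vdash(\nu x)P\tri\Delta}\qquad
\rn{Mu}\,\frac{\Gamma\cdot X{:}\Delta\vdash P\tri\Delta}
  {\Gamma\vdash\mu X.P\tri\Delta}\qquad
\rn{Var}\,\frac{X{:}\Delta\in\Gamma}{\Gamma\vdash X\tri\Delta}\qquad
\rn{End}\,\frac{}{\Gamma\vdash\nil\tri\emptyset}\\[4pt]
\rn{Bot}\,\frac{\nsr(T)\text{ for all $T$ in }\Delta}
  {\Gamma\vdash\bot\tri\Delta}\qquad
\rn{Queue}\,\frac{m_1,\dots,m_k\text{ have types }\tau_1,\dots,\tau_k}
  {\Gamma\vdash\qu{p}{q}{m_1\cdots m_k}\tri\Delta_{m_1}\cdots\Delta_{m_k}}
\end{gather*}
In the weak case of \rn{In}, the default pattern must have the default type.
The ten communication rules of \cite{PNW23} are the instances of \rn{Out} and
\rn{In}. A process or message \emph{owns} the actors in its session
environment.

\begin{lem}[Substitution and Congruence]\label{lem:subst}
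Let $\Gamma\vdash P\tri\Delta$.
\begin{enumerate}
\item Assumptions on names and process variables that are not free in $P$ can
be added to or removed from $\Gamma$.
\item If $\Gamma=\Gamma'\cdot x{:}S$ and $v$ has sort $S$ in $\Gamma'$, then
$\Gamma'\vdash P\{v/x\}\tri\Delta$.
\item If $\Gamma$ has no process variables and $\Delta$ contains no pair
$s[r],s'[r]$, then $\Gamma\vdash P\{s/s'\}\tri\Delta\{s/s'\}$.
\item If $\Gamma=\Gamma'\cdot X{:}\Delta'$ and $\Gamma'\vdash Q\tri\Delta'$,
then $\Gamma'\vdash P\{Q/X\}\tri\Delta$.
\item If $P\equiv Q$, then $\Gamma\vdash Q\tri\Delta$, and corresponding
components own the same actors.
\end{enumerate}
\end{lem}

\begin{proof}
For 1--3, make the change throughout the derivation. Every rule instance
remains one. In 2 this holds because the sorts of expressions are preserved.
In 3 it holds because each actor in a premise occurs in the conclusion or is
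freshly bound, so no two actors are identified. For 4, replace the leaves
\rn{Var} for $X$ by the derivation for $Q$, weakened by 1. For 5 it suffices
to check the generating laws, since the rules are compositional. The monoid
laws hold for the composition of session environments. The terms $\nil$,
$\mu X.\nil$, and $(\nu x)\nil$ are typed exactly by $\emptyset$. Exchange and
extrusion of restrictions follow from 1.
\end{proof}

We move all unguarded restrictions to the outside, keep their names fixed
along a run, and omit them. The sorts of restricted value names are added to
$\Gamma$. A \emph{state} is then a parallel composition of queues and
\emph{threads}, where a thread is a prefixed process, a conditional, a
recursion not congruent to $\nil$, or $\bot$. Up to $\equiv$, every step
applies one axiom to some of these components. States have no free process
variables.

\begin{defi}[Coherence]\label{def:coh}
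A typed state $\Gamma\vdash P\tri\Delta$ is \emph{coherent} if each of its
sessions $s$ is equipped with a global type from $\Gamma$ and a log of this
type such that
\begin{enumerate}
\item the entries of $\Delta$ for $s$ are the $s[r]{:}T_r$;
\item $P$ has exactly one queue $s_{p\to q}$ for each pair of distinct roles,
and its messages are typed by $M_{pq}$;
\item if $T_r\ne\End$, then $s[r]$ is owned by a thread $\bot$ exactly if $r$
has crashed in the log.
\end{enumerate}
\end{defi}

A program with $\Gamma\vdash P\tri\emptyset$ and no runtime constructs is
coherent, since it has no sessions yet. The rule of \cite{PNW23} for
$(\nu s)$ hides a coherent session, so omitting these restrictions loses
nothing. We assume the following of the failure patterns, in every coherent
state of a run.

\begin{cond}[Failure Patterns]\label{cond}\leavevmode
\begin{enumerate}
\item If $\FP{crash}(Q)$, then $Q$ has no queues and no strong prefixes, and
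$\nsr(T)$ holds for the type $T$ of every actor that $Q$ owns.
\item $\FP{uget}$ always holds.
\item Let $\tau$ be unreliable. If $\bal_{pq}(\tau)>0$, then $\FP{uskip}$
eventually holds for an input of $q$ that waits for $\tau$ from $p$. If
$\bal_{pq}(\tau)<0$, then $\FP{ml}$ eventually holds for a message of type
$\tau$ at the head of $s_{p\to q}$.
\item If $p$ has crashed and $s_{p\to q}$ is empty, then
$\FP{wskip}(s,q,p)$ and all $\FP{uskip}(s,q,p,l)$ eventually hold.
\item $\FP{wskip}(s,q,p)$ holds only if $p$ has crashed and $s_{p\to q}$ is
empty.
\end{enumerate}
\end{cond}

Items 2, 4, and 5 correspond to the second, fourth, and sixth conditions of
\cite{PNW23}. Their fifth condition, which lets messages to crashed receivers
be dropped, is not needed. Item~1 is (A2). Their third condition says that
$\FP{ml}$ and $\FP{uskip}$ agree, and their proof uses it to infer a present
permission from a past loss or skip. Item~3 states this use. It follows from
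their condition if a pattern that is true for a static label stays true, but
it also allows a failure detector to withdraw a suspicion.

\begin{thm}[Subject Reduction]\label{thm:sr}
If $\Gamma\vdash P\tri\Delta$ is coherent and $P\step P'$, then there is a
coherent $\Gamma'\vdash P'\tri\Delta'$ whose logs extend those of $P$ by the
events of this step. Here $\Gamma'$ extends $\Gamma$ only by the sorts of
newly unguarded restricted names.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:subst}(1,5), it suffices to retype the components to which
the axiom is applied. An actor that communicates or skips is owned by a thread
other than $\bot$, so it has not crashed.
\begin{description}
\item[Case \rn{If} or \rn{Rec}.] Use the premises of \rn{Cond}, or \rn{Mu} and
Lemma~\ref{lem:subst}(4). The logs are unchanged.
\item[Case \rn{Init}.] Give the new session the type $\Gamma(a)$ and the empty
log. The premises of \rn{Req} and \rn{Acc} type the continuations.
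\item[Case \rn{Send}.] The premises of \rn{Out} type the continuation and give
the message a type $\tau$ such that $T_p$ has the action $R!\tau$. Log
$\ev{snd}(p,R,\tau)$. A delegated actor is now owned by the message.
\item[Case \rn{Get}.] The message $m$ has the type $\tau$ at the head of
$M_{pq}$. By \rn{In} and matching, $T_q$ is an input from $p$ of the same
kind. It has the action $p?\tau$. For lossless $\tau$ this is
Lemma~\ref{lem:safe}. For unreliable $\tau$ it holds because the static labels
agree and $\Gamma$ gives each of them one sort. The pattern that \rn{In}
provides for $\tau$ matches $m$, and at most one pattern does, so it is
$\xi_j$. Lemma~\ref{lem:subst}(2,3) types $P_j\{m/\xi_j\}$. For a delegation,
$\tau$ makes the sent and the bound role equal, and the continuation takes
over the actor from the message. The thread did not own that actor before, so
item~3 of the lemma applies. Log $\ev{rcv}(p,q,\tau)$.
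\item[Case \rn{USkip} or \rn{WSkip}.] Use the premise of \rn{In} for the only
branch, with Lemma~\ref{lem:subst}(2), or for the default branch. Log the
skip. A weak skip is allowed by Condition~\ref{cond}(5).
\item[Case \rn{ML}.] The message is unreliable and owns nothing. Log the loss.
\item[Case \rn{Crash}.] By Condition~\ref{cond}(1), no queue disappears and
\rn{Bot} types $\bot$ with the environment of the crashed process. Log a crash
for each actor in it that had not yet crashed.\qedhere
\end{description}
\end{proof}

It remains to state the two hypotheses of progress. A state \emph{has all
partners} if, for every $a$ on which it has a request or an acceptance, it has
a request and acceptances on $a$ for all roles of $\Gamma(a)$. These may be
guarded. The \emph{subject} of a thread that begins with an input, a request,
or an acceptance is the channel of that prefix.

\begin{defi}[Dependencies]
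A session $s$ \emph{depends on} a channel $y$ if an active actor $s[r]$ is
owned by a message in a queue of $y$, or by a thread with subject $y$ that
does not begin with an input of $s[r]$. A shared channel $a$ \emph{depends on}
$y$ if some role has no unguarded request or acceptance on $a$, but has one
inside a thread with subject $y$. A state is \emph{free of cyclic
dependencies} if this relation has no cycles, including loops.
\end{defi}

\begin{thm}[Progress/Session Fidelity]\label{thm:progress}
Let $\Gamma\vdash P\tri\Delta$ be coherent.
\begin{enumerate}
\item If $P$ has all partners and is free of cyclic dependencies, then $P$
contains no prefixes or can take a proper step.
\item If $P$ contains no recursion, and both hypotheses of 1 hold in all
states that $P$ reaches by proper steps, then every maximal sequence of proper
steps from $P$ is finite and ends in a state without prefixes.
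\item In every derivative of $P$, the history of each actor lies on a path of
the global type of its session, and the projections of this path are
comparable with the histories of all other roles.
\end{enumerate}
\end{thm}

\begin{proof}
1.) Suppose that $P$ contains a prefix. An unguarded conditional or recursion
can take a step. So can an unguarded output, because its queues exist by
coherence. We may thus assume that every thread other than $\bot$ has a
subject. At least one such thread exists.

Call a channel \emph{busy} if it is a session with an active actor, or a
shared channel with an unguarded request or acceptance. Subjects are busy, by
\rn{In} and coherence. A session with a delegation message in one of its
queues is busy as well: by Lemma~\ref{lem:safe}, the type of the receiver
contains a strong action, so the receiver has neither finished nor crashed.
Hence dependencies lead only to busy channels. As there are no cycles, some
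busy channel depends on nothing.

If it is a shared channel, then all its roles have unguarded prefixes, since
$P$ has all partners. So \rn{Init} applies.

If it is a session $s$, then each active actor of $s$ is owned by a thread
that begins with an input of this actor. In particular, no active role has an
output type. So Lemma~\ref{lem:count} yields an unguarded input of some $s[q]$
in one of four situations.
\begin{itemize}
\item In the first, \rn{USkip} applies by Condition~\ref{cond}(3).
\item In the second, \rn{In} provides a pattern that matches the head of the
queue, and \rn{Get} applies by Condition~\ref{cond}(2).
\item In the third, \rn{ML} applies by Condition~\ref{cond}(3).
\item In the fourth, \rn{USkip} or \rn{WSkip} applies by
Condition~\ref{cond}(4).
\end{itemize}

2.) Without recursion, each proper step other than \rn{ML} lowers the total
number of prefixes and conditionals. Rule \rn{ML} preserves this number and
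removes a message. So every sequence of proper steps is finite. The last state
of a maximal one is coherent by Theorem~\ref{thm:sr}, and has no prefixes
by~1.

3.) Combine Theorem~\ref{thm:sr} and Lemma~\ref{lem:path}.
\end{proof}

Acyclicity was used only to find a busy channel that depends on nothing, which
plays the part of the minimal session in \cite{PNW23}. Consider a well-typed
program that consists of one request and its acceptances, with no further
initialisation and no delegation. After \rn{Init}, each thread owns at most
one actor, so both hypotheses hold automatically. The dice games and the
rotating coordinator of \cite{PNW23} have this form.

\section{Counterexamples}\label{sec:counter}

In this section, typing, projection, coherence, and the conditions on failure
patterns are those printed in \cite{PNW23}. There, a session environment is
coherent if the projections reduce to it, with no side conditions on losses or
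skips. A process may crash if its code has no strong prefixes and no queues.
We omit empty queues, and call a state \emph{stuck} if it has a prefix and
only idle steps. Crashes are disabled unless we say otherwise.

\begin{exa}[Coherence, (A1)]
Let $G=1\to2{:}\,l\an{\Nat}\ku.\End$. The state
$s[2,1]?\,l\an{0}(x)\ku.\nil$ is well-typed and coherent, as witnessed by a
send and a loss. If $\FP{uskip}$ and $\FP{ml}$ are constantly false, all
printed conditions hold and the state is stuck. This refutes claim (2). If
both patterns are true until the first loss and false afterwards, the printed
conditions still hold, and a well-typed program reaches this state.

For weak skips, let
$G=1\to2{:}\{l\kw.\,1\to2{:}\an{\Nat}\kr.\End,\
k\kw.\,1\to2{:}\an{\mathbb B}\kr.\End\}$ with default $k$. On the level of
types, role~2 may skip to $k$ while role~1 selects $l$. So the stuck state
$s[2,1]?(x)\kr.\nil\,|\,\qu{1}{2}{l\kw\cdot\an{0}\kr}$ is coherent.
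\end{exa}

\begin{exa}[Crashes, (A2)]
Let $G=1\to2{:}\{l\kw.\End,\ k\kw.\,1\to2{:}\an{\Nat}\kr.\End\}$ with default
$k$, and let $\Gamma=a{:}G$. The program
\[
a[1](s).\,s[1,2]!l\kw.\nil \;\;\big|\;\;
\bar a[2](s).\,s[2,1]?\{l\kw.\nil,\ k\kw.\,s[2,1]?(x)\kr.\nil\}
\]
is well-typed. After \rn{Init}, the code of role~1 has no strong prefix, so we
may let it crash. Let $\FP{wskip}$ hold exactly when the sender is absent and
its queue is empty, and let $\FP{uskip}$ and $\FP{ml}$ always hold.

The state after the crash is not typable. Role~2 still has its initial type
and its queue is empty, so role~1 must have its initial type too. That type
contains a strong output and cannot be given to $\bot$. This refutes subject
reduction. Moreover, role~2 next skips to $k$ and waits for ever.
\end{exa}

\begin{exa}[Recursion, (A3)]
Without the closedness conditions, both
\begin{align*}
&\mu t.\,3\to1{:}\an{\Nat}\kr.\,\mu t'.\,1\to2{:}\{k\kr.t',\ l\kr.t\}
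  \quad\text{and}\\
&\mu t.\,3\to1{:}\an{\Nat}\kr.\,
  (1\to2{:}\an{\Nat}\kr.t\parallel 3\to4{:}\an{\Nat}\kr.\End)
\end{align*}
are projectable. In each case the projection of role~3 stops after one round,
whereas role~1 expects a number in every round. A well-typed system is
therefore stuck once it enters the second round.

The printed rule for recursion lets the body use actors that the recursive
call does not own. It types
$\mu X.\,s'[1,2]!\an{0}\kr.\,s[1,2]!\an{0}\kr.X$ with
$s[1]{:}\mu t.2!\an{\Nat}\kr.t$ and $s'[1]{:}2!\an{\Nat}\kr.\End$. This
process sends infinitely often on $s'$, where its type allows one message.
\end{exa}

\begin{exa}[Initialisation, (A4)]
Let $a$ have type $1\to2{:}\an{\Nat}\kr.\End$, and compose two well-typed
requests on $a$ with one acceptance. The program has all partners, but one
request remains in every derivative. This again refutes claim (2).
\end{exa}

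\section{Conclusions}

Subject reduction and progress for fault-tolerant MPST follow from a path that
can be read off the senders' histories and from one balance equation per
channel. The same path gives error-freedom and session fidelity. The balance
also shows what progress needs of unreliable communication: an uncompensated
loss must permit a skip, and an uncompensated skip must permit a loss.

The result is the theorem of \cite{PNW23} under the amendments (A1)--(A4),
with cyclic dependencies defined on states. We have not constructed an
interaction type system that enforces their absence statically, and we have
not revisited the consensus case study of \cite{PNW23}. It remains open
whether the path construction extends to the global escapes of \cite{BLP25},
where several roles may end a loop at the same time.

\end{document}
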